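# A short proof that random Reed–Solomon codes achieve list-decoding capacity over linear-sized fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alrabiah, Guo, Guruswami, Li and Zhang proved that Reed–Solomon codes with random evaluation points approach the generalized Singleton bound over fields of linear size. We give a short, self-contained proof, valid for all parameters and with slightly better constants. Generic evaluation points are handled by a direct induction on leading coefficients. For random points, we reveal the points one at a time and track the least degree of a list with prescribed agreements. This degree falls by at most one per step, and it rarely falls at all. The only algebra needed is the factor theorem and Cramer's rule.

## 1. Introduction

Let $1\le k\le n\le q$. For a tuple $\alpha=(\alpha_1,\dots,\alpha_n)$ of distinct elements of $\mathbb F_q$, the Reed–Solomon code of rate $R=k/n$ is
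$$\mathrm{RS}_k(\alpha)=\{(f(\alpha_1),\dots,f(\alpha_n)) : f\in\mathbb F_q[X],\ \deg f<k\}.$$
Throughout, $\alpha$ is uniformly random among such tuples. A code is *$(\rho,L)$ average-radius list-decodable* if any $L+1$ distinct codewords have average Hamming distance greater than $\rho n$ from every word $y\in\mathbb F_q^n$.

We reprove the following theorem.

**Theorem 1** ([AGGLZ, Theorem 1.1]). *Let $\varepsilon\in(0,1)$ and $L\ge2$, and let $q\ge n+k\cdot2^{10L/\varepsilon}$ be a prime power. With probability at least $1-2^{-Ln}$, the code $\mathrm{RS}_k(\alpha)$ is $\big(\frac{L}{L+1}(1-R-\varepsilon),L\big)$ average-radius list-decodable.*

### Previous proofs

The original proof has two parts.

1. **Generic points.** Brakensiek, Gopi and Makam [BGM] proved the conjecture of Shangguan and Tamo [ST] that generic Reed–Solomon codes attain the radius $\frac L{L+1}(1-R)$. They use duality and a generalized Hall theorem to reduce to the GM-MDS theorem of Lovett [Lov] and Yildiz–Hassibi [YH]. The version in [AGGLZ] makes this reduction with a hypergraph orientation theorem. The recent survey [KR] also goes through GM-MDS.

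2. **Small fields.** Guo and Zhang [GZ] lowered the field size from exponential to quadratic by constructing certificates of rank deficiency. Alrabiah, Guruswami and Li [AGL] made it linear by reducing the number of certificates, using banks of exchangeable variables. The paper [AGGLZ] combines these works.

Levi, Mosheiff and Shagrithaya [LMS] found a second route, which avoids GM-MDS. They transfer general local properties from random linear codes to random Reed–Solomon codes by tracking spaces of polynomial tuples and their ranks over $\mathbb F_q(X)$. Their probability bound loses a factor of order $L$ in the exponent, so it does not give the field size of Theorem 1. Goyal, Guruswami, Sun and Wootters [GGSW] recently removed this loss, and they remark that their method should recover the field size $n\cdot 2^{O(1/\varepsilon^2)}$ at capacity. Their transfer theorem requires $\varepsilon n$ to be at least twice the locality, which is $L+1$ for list decoding.

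Other recent results reach capacity for arbitrary evaluation points over prime fields with polynomial list size [BCPZZ, Jer], and for explicit points over fields of polynomial size [AGG]. They do not imply Theorem 1.

### What is new

The contribution is the proof. It relies on none of the results above, and it gives the following bound.

**Theorem 2.** *Let $L\ge1$ and $s\ge0$ be integers. The probability that there exist $y\in\mathbb F_q^n$ and distinct $c_0,\dots,c_L\in\mathrm{RS}_k(\alpha)$ with*
$$\sum_{j=0}^L \operatorname{dist}(y,c_j)\le L(n-k-s)\tag{1}$$
*is at most*
$$2^{(L+1)n}\binom n{s+1}\left(\frac{L^2k}{q-n+1}\right)^{s+1}.$$

Taking $s=0$ gives the exact radius of [BGM] over exponentially large fields. Taking $s=\lfloor\varepsilon n\rfloor$ gives Theorem 1 for all $n$, $k$ and $L$, under the weaker hypothesis $q\ge n+kL^2\,2^{(2L+2)/\varepsilon}$.

The proof consists of two lemmas. To my knowledge, both arguments are new.

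* **Lemma 3** treats generic points by an induction on the list itself. It replaces GM-MDS, duality, the Hall or orientation theorem, and weak partition connectivity.
* **Lemma 4** treats random points by tracking a single integer, the least degree of a list with given agreements. It replaces the row deletions, certificates and banks of [AGGLZ], and the subspace potentials of [LMS, GGSW].

Several ideas are borrowed. Agreement hypergraphs and their weights come from [ST, GLSTW], and identity (4) below is used in [AGGLZ]. Induction by specializing an evaluation point is in the spirit of [Lov, YH]. Partitioning the list is used for folded codes in [CZ]. Revealing points one at a time and counting the roots of a minor comes from [GZ]. Potentials that move the wrong way only rarely, and only by a bounded amount, appear in [LMS, GGSW].

We do not treat random linear codes or general local properties.

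## 2. Agreement patterns

Write $x^+=\max(x,0)$. A *pattern* on a finite set $J$ is a sequence $E=(e_1,\dots,e_n)$ of subsets of $J$. Its *weight* is
$$w(E)=\sum_{i=1}^n(|e_i|-1)^+.$$
Its restriction to $P\subseteq J$ is $E|_P=(e_1\cap P,\dots,e_n\cap P)$.

Let $S$ be an integral domain and let $z\in S^n$. A *realization of $E$ at $z$ over $S$* is a family $(f_j)_{j\in J}$ of **pairwise distinct** polynomials in $S[X]$ such that
$$f_j(z_i)=f_{j'}(z_i)\qquad\text{for all } i \text{ and all } j,j'\in e_i .$$
The *degree* of the realization is $\max_j\deg f_j$. Degrees refer to $X$ unless another variable is named. We put $\ell(f)=\deg f+1$ for $f\ne0$, and $\ell(0)=0$.

## 3. Generic points

Let $\mathbb F$ be any field, and let $Z_1,Z_2,\dots$ be indeterminates. For two polynomials, the next lemma follows from the usual bound on the number of roots. Recording the degree of each polynomial separately is what makes the induction work.

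**Lemma 3.** *Let $n\ge0$ and $|J|\ge2$. If $(f_j)_{j\in J}$ realizes $E$ at $(Z_1,\dots,Z_n)$ over $\mathbb F[Z_1,\dots,Z_n]$, then*
$$w(E)<\sum_{j\in J}\ell(f_j)-\min_{j\in J}\ell(f_j).$$

*Proof.* We use induction on $n+|J|$. Choose $o\in J$ with $\ell(f_o)$ minimal. Subtracting $f_o$ from every $f_j$ gives another realization and increases no $\ell(f_j)$. So we may assume that $f_o=0$, and we must show that $w(E)<\sum_j\ell(f_j)$.

For every $P\subsetneq J$ with $|P|\ge2$, the induction hypothesis gives
$$w(E|_P)+\min_{j\in P}\ell(f_j)+1\le\sum_{j\in P}\ell(f_j).\tag{2}$$

Suppose first that $o$ lies in no $e_i$. This includes the case $n=0$. If $|J|=2$, then $w(E)=0$ and one polynomial is nonzero, so we are done. If $|J|>2$, apply (2) to $P=J\setminus\{o\}$.

Otherwise, after renumbering the sets $e_i$ together with the variables $Z_i$, we may assume that $o\in e_n$.

**Take leading coefficients in $Z_n$.** Let $D$ be the largest $Z_n$-degree of any $f_j$. Let $g_j\in\mathbb F[Z_1,\dots,Z_{n-1}][X]$ be the coefficient of $Z_n^D$ in $f_j$. These polynomials have three properties.

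* (a) We have $g_o=0$, and some $g_j$ is nonzero.
* (b) If $i<n$ and $j,j'\in e_i$, then $g_j(Z_i)=g_{j'}(Z_i)$.
* (c) We have $\ell(g_j)\le\ell(f_j)$ for all $j$, with strict inequality for $j\in e_n\setminus\{o\}$.

Property (a) and the weak inequality in (c) are immediate. For (b), compare the coefficients of $Z_n^D$ in $f_j(Z_i)=f_{j'}(Z_i)$. For the strict inequality, let $j\in e_n\setminus\{o\}$. Then $f_j\neq0$ and $f_j(Z_n)=f_o(Z_n)=0$. Hence $f_j=(X-Z_n)h$, where $h$ has $Z_n$-degree at most $D-1$. So $-g_j$ is the coefficient of $Z_n^{D-1}$ in $h$, and $\ell(g_j)\le\ell(h)<\ell(f_j)$.

**Merge the polynomials that have become equal.** Let $\mathcal P$ be the partition of $J$ according to the value of $g_j$, and write $g_P$ for the value on the class $P$. By (a), there are at least two classes. Let $e_i'\subseteq\mathcal P$ be the set of classes that meet $e_i$. By (b), the distinct polynomials $(g_P)_{P\in\mathcal P}$ realize $(e_1',\dots,e_{n-1}')$ at $(Z_1,\dots,Z_{n-1})$. By induction,
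$$\sum_{i<n}(|e_i'|-1)^+<\sum_{P\in\mathcal P}\ell(g_P).\tag{3}$$

Counting the elements of $e_i$ class by class gives
$$(|e_i|-1)^+=(|e_i'|-1)^++\sum_{P\in\mathcal P}(|e_i\cap P|-1)^+.\tag{4}$$
Put $\chi_P=1$ if $P$ meets $e_n$ and $o\notin P$, and put $\chi_P=0$ otherwise. Since $o\in e_n$, we have $(|e_n'|-1)^+=\sum_P\chi_P$. Summing (4) over $i$ and using (3), we obtain
$$w(E)<\sum_{P\in\mathcal P}\Big(w(E|_P)+\ell(g_P)+\chi_P\Big).$$

It remains to check that the term for each $P$ is at most $\sum_{j\in P}\ell(f_j)$. If $|P|=1$, then $w(E|_P)=0$ and this is (c). If $|P|\ge2$, it follows from (2), because $\ell(g_P)\le\min_{j\in P}\ell(f_j)$ and $\chi_P\le1$. ∎

## 4. Random points

We need the standard fact that kernel vectors lift through any substitution that preserves rank.

**Fact.** *Let $S$ be an integral domain, let $a\in S$, and let a bar denote the substitution $Z\mapsto a$. Let $M$ be a matrix over $S[Z]$ of rank $r$ over the fraction field, and let $\Delta$ be a nonzero $r\times r$ minor (with $\Delta=1$ if $r=0$). For every vector $v$ over $S$ with $\overline Mv=0$, there is a vector $u$ over $S[Z]$ with $Mu=0$ and $\overline u=\overline\Delta\, v$.*

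*Proof.* If $r=0$, take $u=v$. Otherwise, reorder the columns so that the $r$ rows of $M$ used by the minor read $(A\mid B)$, with $\det A=\Delta$. Split $v=(v',v'')$ accordingly, and set
$$u=\big(-\operatorname{adj}(A)Bv'',\ \Delta v''\big).$$
Then $(A\mid B)u=0$. These rows span the row space of $M$ over the fraction field, so $Mu=0$. Multiplying $\overline Av'+\overline Bv''=0$ by $\operatorname{adj}(\overline A)$ shows that $\overline u=\overline\Delta\,v$. ∎

**Lemma 4.** *Let $L\ge1$ and $s\ge0$ be integers, and let $E$ be a pattern on $\{0,\dots,L\}$ with $w(E)\ge L(k+s)$. The probability that $E$ has a realization of degree less than $k$ at $\alpha$ over $\mathbb F_q$ is at most*
$$\binom n{s+1}p^{\,s+1},\qquad\text{where } p=\frac{L(k+s)}{q-n+1}.$$

*Proof.* For $0\le i\le n$, put
$$z^{(i)}=(\alpha_1,\dots,\alpha_i,Z_{i+1},\dots,Z_n),\qquad S_i=\mathbb F_q[Z_{i+1},\dots,Z_n].$$
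Let $d_i\ge0$ be the least degree of a realization of $E$ at $z^{(i)}$ over $S_i$. Realizations exist: one is $f_j=X^j\prod_t(X-z^{(i)}_t)$. The number $d_i$ depends only on $\alpha_1,\dots,\alpha_i$, and we must bound $\Pr[d_n<k]$. We make three observations.

**(i) The degree starts high: $d_0\ge k+s$.** Lemma 3 gives $L(k+s)\le w(E)<L(d_0+1)$.

**(ii) It falls by at most one per step: $d_{i-1}\le d_i+1$.** Suppose that $(f_j)$ realizes $E$ at $z^{(i)}$. Then the polynomials $(X-Z_i)f_j$ realize $E$ at $z^{(i-1)}$. Indeed, they are distinct, they all vanish at $Z_i$, and the agreements at the other points are preserved.

**(iii) It rarely falls: given $\alpha_1,\dots,\alpha_{i-1}$, at most $Ld_{i-1}$ values of $\alpha_i$ give $d_i<d_{i-1}$.** Write $d=d_{i-1}$. We may assume that $d\ge1$.

For polynomials $f_0,\dots,f_L$ of degree less than $d$, the agreements required at $z^{(i-1)}$ form a homogeneous linear system in their coefficients. The set $e_t$ contributes $(|e_t|-1)^+\le L$ equations, which compare one member of $e_t$ with each of the others. Let $M$ be the matrix of this system, with entries in $S_{i-1}=S_i[Z_i]$. Substituting $Z_i\mapsto\alpha_i$ gives the matrix $\overline M$ of the corresponding system at $z^{(i)}$.

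Fix a nonzero minor $\Delta$ of $M$ as in the Fact. The variable $Z_i$ occurs in at most $L$ rows of $M$, with degree less than $d$ in each entry. Hence $\Delta$ has $Z_i$-degree at most $Ld$. Since $S_i$ is a domain, at most $Ld$ values of $\alpha_i$ give $\overline\Delta=0$.

Take any other value of $\alpha_i$, and suppose that $(f_j)$ is a realization at $z^{(i)}$ of degree less than $d$. By the Fact, there are polynomials $F_j\in S_{i-1}[X]$ of degree less than $d$ that have the required agreements at $z^{(i-1)}$ and satisfy $\overline{F_j}=\overline\Delta f_j$. The $F_j$ are distinct because the $\overline\Delta f_j$ are. This contradicts the minimality of $d=d_{i-1}$ and proves (iii).

**Conclusion.** Call step $i$ a *descent* if $d_i<d_{i-1}\le k+s$. Whether this happens is determined by $\alpha_1,\dots,\alpha_i$. Given $\alpha_1,\dots,\alpha_{i-1}$, the point $\alpha_i$ is uniform on at least $q-n+1$ values. So by (iii), step $i$ is a descent with conditional probability at most $p$. Therefore any fixed $s+1$ steps are all descents with probability at most $p^{s+1}$.

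Now suppose that $d_n<k$. For each $m\in\{k,\dots,k+s\}$, consider the first $i$ with $d_i<m$. By (i) we have $i\ge1$, and by (ii) we have $d_{i-1}=m$. This gives $s+1$ different descents. A union bound over the $\binom n{s+1}$ sets of steps completes the proof. ∎

## 5. Proofs of the theorems

*Proof of Theorem 2.* Suppose that $y,c_0,\dots,c_L$ satisfy (1). Let $f_j$ be the polynomial of degree less than $k$ that gives $c_j$, and put $e_i=\{j:f_j(\alpha_i)=y_i\}$. Then $(f_j)$ realizes $E=(e_1,\dots,e_n)$ at $\alpha$, and
$$w(E)\ge\sum_{i=1}^n|e_i|-n=Ln-\sum_{j=0}^L\operatorname{dist}(y,c_j)\ge L(k+s).$$
On the other hand, any two of the $f_j$ agree at fewer than $k$ points, so
$$w(E)\le\sum_{i=1}^n\binom{|e_i|}2\le\binom{L+1}2k\le L^2k.$$

Thus, if $L(k+s)>L^2k$, the event in the theorem is empty. Otherwise, Lemma 4 applies with $p\le L^2k/(q-n+1)$. Summing its bound over the at most $2^{(L+1)n}$ patterns of weight at least $L(k+s)$ gives the result. ∎

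*Proof of Theorem 1.* Since $L^2\,2^{(2L+2)/\varepsilon}\le2^{2L}\,2^{4L/\varepsilon}\le2^{10L/\varepsilon}$, the hypothesis implies
$$q\ge n+kL^2\,2^{(2L+2)/\varepsilon},$$
which is all we use. Put $s=\lfloor\varepsilon n\rfloor$. If the code is not list-decodable as claimed, then some $L+1$ distinct codewords have total distance at most $L(n-k-\varepsilon n)\le L(n-k-s)$ from some word. Since $s+1>\varepsilon n$, Theorem 2 bounds the probability of this by
$$2^{(L+1)n}\cdot2^n\cdot\big(2^{-(2L+2)/\varepsilon}\big)^{\varepsilon n}=2^{-Ln}.\qquad∎$$

## References

[AGG] O. Alrabiah, R. Goyal, V. Guruswami. *Explicit Reed–Solomon subspace designs: optimal list and line decoding.* ECCC, 2026.

[AGGLZ] O. Alrabiah, Z. Guo, V. Guruswami, R. Li, Z. Zhang. *Random Reed–Solomon codes achieve list-decoding capacity with linear-sized alphabets.* Advances in Combinatorics 2025:8. arXiv:2304.09445.

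[AGL] O. Alrabiah, V. Guruswami, R. Li. *Randomly punctured Reed–Solomon codes achieve list-decoding capacity over linear-sized fields.* STOC 2024.

[BCPZZ] J. Brakensiek, Y. Chen, A. Putterman, Z. Zhang, K. Z. Zheng. *Algorithmic list decoding of Reed–Solomon codes up to capacity.* arXiv:2609.08005.

[BGM] J. Brakensiek, S. Gopi, V. Makam. *Generic Reed–Solomon codes achieve list-decoding capacity.* STOC 2023. arXiv:2206.05256.

[CZ] Y. Chen, Z. Zhang. *Explicit folded Reed–Solomon and multiplicity codes achieve relaxed generalized Singleton bounds.* arXiv:2408.15925.

[GGSW] R. Goyal, V. Guruswami, Y. Sun, M. Wootters. *Improved LCL equivalences and curve decoding alphabet sizes.* arXiv:2610.38862.

[GLSTW] Z. Guo, R. Li, C. Shangguan, I. Tamo, M. Wootters. *Improved list-decodability and list-recoverability of Reed–Solomon codes via tree packings.* FOCS 2021.

[GZ] Z. Guo, Z. Zhang. *Randomly punctured Reed–Solomon codes achieve the list decoding capacity over polynomial-size alphabets.* FOCS 2023.

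[Jer] F. G. Jeronimo. *Algorithmic list decoding at capacity and optimal proximity gaps for Reed–Solomon codes.* arXiv:2609.05870.

[KR] M. Kumar, N. Ron-Zewi. *Advances in list decoding of polynomial codes.* arXiv:2603.03841.

[LMS] M. Levi, J. Mosheiff, N. Shagrithaya. *Random Reed–Solomon codes and random linear codes are locally equivalent.* FOCS 2025. arXiv:2406.02238.

[Lov] S. Lovett. *MDS matrices over small fields: a proof of the GM-MDS conjecture.* FOCS 2018. arXiv:1803.02523.

[ST] C. Shangguan, I. Tamo. *Combinatorial list-decoding of Reed–Solomon codes beyond the Johnson radius.* STOC 2020.

[YH] H. Yildiz, B. Hassibi. *Optimum linear codes with support-constrained generator matrices over small fields.* IEEE Transactions on Information Theory, 2019.
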